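\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{ex}{Example}
\newtheorem*{rem}{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\sm}{\setminus}
\numberwithin{equation}{section}

\title[Disjoint covering systems with one repeated modulus]{On the largest modulus of a disjoint covering system\\ with one repeated modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
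We study the partitions of the integers into residue classes whose moduli are at least $3$ and pairwise distinct, except that the largest one, $n$, occurs $m$ times. Hashimoto \cite{Has} recently showed that $n$ is bounded in terms of $m$, asked for the optimal bound, and conjectured that it has the form $2^a3^b$. We determine the optimal bound for every $m$. The conjecture holds except at $m=5$, where only the trivial partition exists. In particular $n\leq m(m-1)/2$, the constant $1/2$ is best possible, and the tables computed by Ekhad, Fraenkel and Zeilberger \cite{EFZ} for $m\leq32$ are complete. The proof combines a theorem of Rogers on unions of cosets with a study of how disjoint cosets of a cyclic group meet the cosets of its subgroups of order $2$ and $4$.
\end{abstract}

\maketitle

\section{Introduction}

The integers cannot be partitioned into two or more arithmetic progressions with pairwise distinct differences. This is the classical theorem of Davenport, Mirsky, Newman and Rado (see \cite{Erd}), whose proof shows that the largest difference always occurs at least twice. One is led to ask what the partitions look like in which this unavoidable repetition is the only one.

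\begin{defn}
A \emph{disjoint covering system} is a finite family of residue classes $a_i\bmod d_i$, $1\leq i\leq \ell$, such that every integer lies in exactly one of them. For $m\geq2$, we call it an \emph{$m$-system} if
\[3\leq d_1<d_2<\dotsb<d_{\ell-m}<d_{\ell-m+1}=\dotsb=d_\ell .\]
The largest modulus $d_\ell$ will be denoted by $n$. The case $\ell=m$ is allowed, and gives the \emph{trivial} $m$-system.
\end{defn}

The condition $d_1\geq3$ is a normalization, going back to \cite{BFF}. If the modulus $2$ occurs once, then the other classes partition a single class $\bmod\ 2$, and halving their moduli gives a smaller system with the same pattern of repetitions.

Stein \cite{Stein}, Zn\'am \cite{Znam} and Porubsk\'y \cite{Por} described the $m$-systems for $m\leq5$. The moduli of all $m$-systems were then listed for $m\leq9$ by Berger, Felzenbaum and Fraenkel \cite{BFF}, and for $m\leq12$ by Zeleke and Simpson \cite{ZS}. In 2015, Ekhad, Fraenkel and Zeilberger \cite{EFZ} continued the list up to $m=32$ by a computer search, which was exhaustive for $n\leq600$. They left open whether their list is complete, and conjectured that there are only finitely many $m$-systems for each $m$. Finiteness was proved in 2026 by Hashimoto \cite{Has}, so the following quantity is well defined.

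\begin{defn}
For $m\geq3$, let $N(m)$ be the maximum of $n$ over all $m$-systems.
\end{defn}

The argument of \cite{Has} is qualitative, and states no explicit bound. The determination of $N(m)$ is posed there as Problem 4.1, together with the following prediction (Conjecture 4.2).

\begin{conj}[Hashimoto]\label{conj}
The number $N(m)$ is of the form $2^a3^b$.
\end{conj}

We solve this problem completely. For integers $a\geq0$ and $b\geq1$ put
\[\mu(a,b)=2^a+\frac{3^b+1}{2},\]
and call the pair $(a,b)$ \emph{admissible for $m$} if $\mu(a,b)=m$ or $\mu(a,b)\leq m-2$.

\begin{thm}\label{mainthm}
Let $m\geq3$, $m\neq5$. Then
\begin{equation}\label{formula}
N(m)=\max\{2^a3^b:(a,b)\text{ is admissible for }m\}.
\end{equation}
In an $m$-system with $n=N(m)$, every modulus has the form $2^i3^j$ with $j\geq1$. There is no $2$-system, and the only $5$-system is the trivial one.
\end{thm}

Thus Conjecture \ref{conj} is true for all $m\neq5$, and fails at $m=5$ only because no nontrivial system exists. The first values, which agree with \cite{EFZ}, are as follows.
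\[\begin{array}{c|cccccccccccccccc}
m&3&4&5&6&7&8&9&10&11&12&13&14&15&16&17&18\\ \hline
N(m)&3&6&5&12&18&12&36&24&36&36&72&36&72&72&72&108
\end{array}\]
The function $N(m)$ is not monotone, but its growth can be described exactly.

\begin{thm}\label{mainthm2}
Every $m$-system satisfies
\[n\leq\frac{m(m-1)}{2},\]
and equality is attained precisely for $m=3,4,9$. Furthermore,
\[\limsup_{m\to\infty}\frac{N(m)}{m^2}=\frac12,\qquad\liminf_{m\to\infty}\frac{N(m)}{m^2}=\frac{24}{121}.\]
\end{thm}

For $m\leq32$ we get $n\leq496$, which lies within the range searched exhaustively in \cite{EFZ}. That computation plays no role in our proofs, but together with Theorem \ref{mainthm2} it gives:

\begin{cor}
The list in \cite{EFZ} contains the moduli of every nontrivial $m$-system with $m\leq32$.
\end{cor}

Theorem \ref{mainthm2} can also be read as a sharp density estimate, of the kind sought in Question 4.3 of \cite{Has}.

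\begin{cor}\label{density}
Pairwise disjoint residue classes whose moduli are distinct divisors of $n$, all at least $3$, leave uncovered a set of density at least $(\sqrt{8n+1}-1)/(2n)$.
\end{cor}

Our proofs do not depend on the finiteness theorem of \cite{Has}, and they contain a new proof of it. Two ingredients come from earlier work. The first is a theorem of Rogers \cite[pp.~242--244]{HR} on unions of cosets, applied one prime at a time. Arguments of this kind go back to the proofs of Burshtein's conjecture \cite{BFF2,Simpson}, and appear more recently in \cite{FK}. The second is the family of disjoint classes with moduli $2^i3^j$, known from the theory of infinite disjoint covering systems \cite{Beebee,FS}; Lewis \cite{Lewis} showed that the primes $2$ and $3$ play a special role in that theory too. Rogers' theorem alone is too weak to deal with the prime $5$, and the main new step is an improvement of it for the uncovered set (Proposition \ref{key}).

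Sections 2 and 3 contain the basic tools, and in Section 4 we construct the extremal systems. The upper bound is outlined in Section 5 and prepared in Sections 6 and 7. Theorems \ref{mainthm} and \ref{mainthm2} are proven in Sections 8 and 9, respectively.

\section{Packings and mask polynomials}

We write $\ZZ_n$ for the cyclic group of order $n$. For $e\mid n$, let $H_e$ be its subgroup of order $e$. The cosets of $H_e$ will be called \emph{$e$-cycles}; they are the residue classes of modulus $n/e$. If $h\mid e$, then every $e$-cycle is a union of $h$-cycles.

\begin{defn}
A \emph{packing} of $\ZZ_n$ is a (possibly empty) family $\PP$ of pairwise disjoint cycles, whose moduli are pairwise distinct and at least $3$. Its \emph{uncovered set} is the set of elements of $\ZZ_n$ that lie in no member of $\PP$.
\end{defn}

The passage from $m$-systems to packings rests on the following well-known fact (see \cite{BFF}).

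\begin{prop}\label{maximal}
In a disjoint covering system, a modulus $d>1$ that divides no larger modulus occurs at least twice.
\end{prop}

\begin{proof}
Let $L$ be the least common multiple of the moduli. The class $a_i\bmod d_i$, as a subset of $\ZZ_L$, has the mask polynomial $A_i(X)=\sum_{0\leq j<L/d_i}X^{a_i+jd_i}$, and
\[\sum_i A_i(X)\equiv1+X+\dotsb+X^{L-1}\bmod(X^L-1).\]
At a primitive $d$th root of unity $\zeta$ the right side vanishes, and so does $A_i$ unless $d\mid d_i$. Hence $\sum_{d_i=d}\zeta^{a_i}=0$, and this sum cannot consist of a single term.
\end{proof}

\begin{cor}\label{translate}
There is an $m$-system with largest modulus $n$ if and only if there is a packing of $\ZZ_n$ that contains a $1$-cycle and leaves exactly $m-1\geq1$ elements uncovered.
\end{cor}

\begin{proof}
Every modulus of an $m$-system divides a modulus that is maximal with respect to divisibility, and the latter equals $n$ by Proposition \ref{maximal}. Deleting $m-1$ of the classes of modulus $n$ therefore gives a packing as required. Conversely, we adjoin the uncovered elements to the packing as classes of modulus $n$.
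\end{proof}

\section{Cycles contained in a set}

\begin{defn}
For $V\subseteq\ZZ_n$ we put
\[\EE(V)=\{e: e\mid n\text{ and }V\text{ contains an }e\text{-cycle}\},\qquad M(V)=\sum_{e\in\EE(V)}e.\]
\end{defn}

The set $\EE(V)$ is closed under taking divisors. Rogers' theorem takes the following form; we include its short proof. As usual, $\varphi$ is Euler's function.

\begin{lemma}[Rogers]\label{rogers}
For every $V\subseteq\ZZ_n$ we have
\[\abs V\geq\sum_{e\in\EE(V)}\varphi(e),\qquad\text{and hence}\qquad M(V)\leq\frac{n}{\varphi(n)}\abs V.\]
\end{lemma}

\begin{proof}
Write $\ZZ_n$ as the product of its Sylow subgroups, and order each factor linearly so that its subgroups are initial segments. Every cycle is a product of subsets of the factors. Fix one factor, and on each line parallel to it replace the elements of $V$ by the initial segment of the same cardinality. This preserves $\abs V$. If the old set contained a product set, then the new one contains the product obtained by replacing the corresponding side by an initial segment of the same length.

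Doing this once for each factor, we reach a set of cardinality $\abs V$ that contains $H_e$ for every $e\in\EE(V)$. In particular it contains the $\varphi(e)$ elements of order $e$, for each such $e$. The second inequality follows from $e/\varphi(e)\leq n/\varphi(n)$.
\end{proof}

The quantity $M$ controls how much can be gained by introducing a new prime.

\begin{lemma}\label{step}
Let $n=n'p^c$, where $p$ is a prime not dividing $n'$, and let $\PP$ be a packing of $\ZZ_n$ with uncovered set $U$. The members of $\PP$ whose moduli divide $n'$ form a packing $\PP'$ of $\ZZ_{n'}$. If $U'\subseteq\ZZ_{n'}$ is its uncovered set, then
\[\abs U\geq p^c\abs{U'}-\frac{p^c-1}{p-1}\,M(U').\]
\end{lemma}

\begin{proof}
The members of $\PP'$ leave $p^c\abs{U'}$ elements of $\ZZ_n$ uncovered. Any other member of $\PP$ is a class $z\bmod dp^j$, with $d\mid n'$ and $1\leq j\leq c$. If the class $z\bmod d$ met a member of $\PP'$, then so would $z\bmod dp^j$, by the Chinese remainder theorem. Hence $e=n'/d$ belongs to $\EE(U')$. The class in question has $ep^{c-j}$ elements in $\ZZ_n$, and each pair $(e,j)$ occurs at most once, because the moduli are distinct. Summing over $e\in\EE(U')$ and $1\leq j\leq c$ proves the lemma.
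\end{proof}

\section{The extremal systems}

Let $g(m)$ denote the right side of \eqref{formula}. It is defined for every $m\geq3$, since $\mu(0,1)=3$ and $\mu(1,1)=4$. It will be convenient to describe a pair $(a,b)$ by the numbers $x=2^a$ and $y=3^b/2$, so that
\begin{equation}\label{xy}
\mu(a,b)=x+y+\tfrac12,\qquad 2^a3^b=2xy.
\end{equation}

\begin{lemma}\label{construction}
Let $a\geq0$, $b\geq1$, and let $r$ be a (possibly empty) sum of distinct divisors of $2^a3^{b-1}$, all greater than $1$. Then there is a $(\mu(a,b)+r)$-system with largest modulus $n=2^a3^b$.
\end{lemma}

\begin{proof}
For $1\leq j\leq b$ and $1\leq i\leq a$, consider the classes
\begin{align*}
C_{0,j}&=\{z:z\equiv3^{j-1}\bmod 3^j\},\\
C_{i,j}&=\{z:z\equiv2\cdot3^{j-1}\bmod 3^j,\ \ z\equiv2^{i-1}\bmod2^i\}.
\end{align*}
They are pairwise disjoint, as an element of one of them determines first $j$ and then $i$. The modulus of $C_{i,j}$ is $2^i3^j$, so they form a packing of $\ZZ_n$ with one $e$-cycle for each $e\mid n/3$. The number of uncovered elements is
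\[2^a3^b-(2^{a+1}-1)\frac{3^b-1}{2}=\mu(a,b)-1.\]
We remove the cycles whose sizes are the summands of $r$, and apply Corollary \ref{translate}.
\end{proof}

\begin{ex}
For $a=b=2$ and $r=0$ we obtain the moduli $3,6,9,12,18$, followed by nine copies of $36$.
\end{ex}

\begin{prop}\label{lower}
For $m\geq3$, $m\neq5$, there is an $m$-system with largest modulus $g(m)$.
\end{prop}

\begin{proof}
Let $g(m)=2^a3^b$ with $(a,b)$ admissible, and put $r=m-\mu(a,b)$. We show that $r$ is a sum as in Lemma \ref{construction}. This is clear if $r=0$, so let $r\geq2$. Neither $(a+1,b)$ nor $(a,b+1)$ is admissible, which means that
\[(r<2^a\ \text{ or }\ r=2^a+1)\qquad\text{and}\qquad(r<3^b\ \text{ or }\ r=3^b+1).\]

If $a=0$, then $r=2$, and $b\geq2$ because $m\neq5$. But then $m-\mu(2,b-1)=3^{b-1}-1\geq2$, so $(2,b-1)$ is admissible, contradicting the maximality of $3^b$. Hence $a\geq1$.

If $r$ is even, then $r<2^a$ and we use the binary expansion of $r$. If $r$ is odd, then $b\geq2$, since $b=1$ forces $r\in\{2,4\}$. In this case we use the divisor $3$, together with the binary expansion of the even number $r-3<2^a$.
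\end{proof}

We also need to know that $g(m)$ is never much smaller than $m^2$.

\begin{lemma}\label{quadratic}
For $m\geq8$ we have $g(m)\geq\frac{24}{121}\left(m-\frac52\right)^2$.
\end{lemma}

\begin{proof}
Put $T=m-\frac52\geq\frac{11}2$. By \eqref{xy}, every pair with $x+y\leq T$ is admissible. Choose $y=3^b/2$ with $\frac3{11}T<y\leq\frac9{11}T$; then $b\geq2$ and $T-y\geq1$. Next, choose $x=2^a$, $a\geq0$, with $\frac12(T-y)<x\leq T-y$. Then
\[2xy>y(T-y)\geq\tfrac{18}{121}T^2.\]
If $2xy\geq\frac{24}{121}T^2$ we are done. Otherwise $y(T-y)<\frac{24}{121}T^2$, which forces $y>\frac8{11}T$, and then $x<\frac3{22}T$. Consequently $4x+y/3<T$, so $(a+2,b-1)$ is admissible, and
\[g(m)\geq\tfrac43\cdot2xy>\tfrac{24}{121}T^2.\qedhere\]
\end{proof}

\section{Sketch of the proof of the upper bound}

We write $n=n_0k$, where $n_0=2^a3^b$ and $k$ is prime to $6$. Every system must be compared with one of the systems of Section 4.

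Consider first the classes whose moduli divide $n_0$. Since they are disjoint, their moduli have a common prime factor. Counting then shows that they leave at least $x+y-\frac12$ elements of $\ZZ_{n_0}$ uncovered, where $x$ is a power of $2$, $2y$ is a power of $3$, and $n_0\leq2xy$ (Lemma \ref{count}). This settles the case $k=1$.

The primes dividing $k$ are then introduced in increasing order, by means of Lemmata \ref{rogers} and \ref{step}. The group grows by the factor $k$, while the uncovered set usually grows by a factor much larger than $\sqrt k$. In that case $n$ is small compared with $m^2$, and Lemma \ref{quadratic} applies.

The prime $5$ is the real difficulty. For $k=5$, Rogers' theorem guarantees only the factor $2<\sqrt5$, that is, about $2x+2y$ uncovered elements. To beat such a system we use the pair $(2x,3y)$, whose modulus $12xy$ exceeds $n$, and this requires about $2x+3y$ uncovered elements. The missing term $y$ is found in Section 6. The reason is that a large cycle of odd size leaves many $2$-cycles and $4$-cycles partly covered, and the uncovered elements in these are of no use to cycles whose size is divisible by $2$ or $4$, respectively.

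\section{Groups of order $2^a3^b$}

Throughout this section $n=2^a3^b$, with $a,b\geq0$, and $\PP$ is a packing of $\ZZ_n$ with uncovered set $U$.

\begin{defn}\label{types}
We say that $\PP$ is of \emph{type A} if all its moduli are divisible by $3$; this includes the empty packing. In that case we put
\[(\alpha,\beta)=(a,b),\qquad\AAA=\{n/d: d\mid n,\ 3\mid d\}.\]
Otherwise $\PP$ is of \emph{type B}, and we put
\[(\alpha,\beta)=(a-1,b+1),\qquad\AAA=\{n/d:d\mid n,\ 2\mid d,\ d\neq2\}.\]
In both cases, let $x=2^\alpha$ and $y=3^\beta/2$, and let $w$ be the sum of those $e\in\AAA$ for which $\PP$ contains no $e$-cycle.
\end{defn}

A packing of type B has a modulus $2^i$ with $i\geq2$. Thus $\alpha\geq1$, and all the moduli are even, because classes with coprime moduli intersect. So in both types the size of every member of $\PP$ belongs to $\AAA$. Note also that $\beta=0$ only when $n$ is a power of $2$ and $\PP$ is empty.

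\begin{lemma}\label{count}
We have
\[\abs U=x+y-\tfrac12+w,\qquad n\leq2xy,\qquad\abs U^2\geq n,\]
and $n<2xy$ in type B.
\end{lemma}

\begin{proof}
In type A we have $n=x3^\beta$, and the elements of $\AAA$ sum to $(2x-1)(3^\beta-1)/2$. In type B we have $n=2x3^{\beta-1}$, and they sum to $(2x-1)(3^\beta-1)/2-x3^{\beta-1}$. In both cases $n-\sum_{e\in\AAA}e=x+y-\frac12$, and all but the last assertion on $\abs U^2$ follow. Since $x$ is an integer and $y$ is not,
\begin{equation}\label{amgm}
(x+y)^2-\tfrac14=4xy+(x-y)^2-\tfrac14\geq4xy.
\end{equation}
As $\abs U\geq1$, we get $2\abs U^2\geq(\abs U+\frac12)^2-\frac14\geq4xy\geq2n$.
\end{proof}

Lemma \ref{rogers} gives $M(V)\leq3\abs V$ for every $V\subseteq\ZZ_n$. We now measure the loss in this inequality.

\begin{defn}
The \emph{deficit} of $V\subseteq\ZZ_n$ is $\df(V)=3\abs V-M(V)$.
\end{defn}

We may write
\begin{equation}\label{defsplit}
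\df(V)=3\Big(\abs V-\sum_{e\in\EE(V)}\varphi(e)\Big)+\sum_{e\in\EE(V)}\big(3\varphi(e)-e\big).
\end{equation}
The first term is a nonnegative multiple of $3$, by Lemma \ref{rogers}. In the second sum, $e=1$ contributes $2$, a power $e>1$ of $2$ contributes $e/2$, a power $e>1$ of $3$ contributes $e$, and the multiples of $6$ contribute $0$. In particular,
\begin{equation}\label{axis}
\df(V)\geq\frac{3s+1}{2}\qquad\text{if }s\in\EE(V)\text{ is a power of }3\text{ (possibly }s=1).
\end{equation}

For $h\in\{2,4\}$, let $U_h$ be the union of all $h$-cycles contained in $U$, with $U_h=\varnothing$ if $h\nmid n$. Let $s$ be the largest power of $3$ in $\EE(U)$. Let $s'$ be the largest power of $3$ with $2s'\in\EE(U)$, and put $s'=0$ if there is none. Thus $s'\leq s$.

\begin{lemma}\label{layers}
We have
\begin{align}
\df(U)&\geq3\abs{U\sm U_2}-\frac{3s-1}{2}+3s',\label{layer2}\\
\df(U)&\geq3\abs{U\sm U_4}-\frac{3s-1}{2}-3s'.\label{layer4}
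\end{align}
\end{lemma}

\begin{proof}
If $h\mid n$, let $V_h$ be the image of $U_h$ in $\ZZ_n/H_h\cong\ZZ_{n/h}$; otherwise let $V_h=\varnothing$. Then $\abs{U_h}=h\abs{V_h}$, and a multiple $e$ of $h$ lies in $\EE(U)$ if and only if $e/h\in\EE(V_h)$. Hence
\[\df(U)=3\abs{U\sm U_h}-\sum_{e\in\EE(U),\ h\nmid e}e+h\df(V_h).\]
The odd elements of $\EE(U)$ sum to $(3s-1)/2$, and those congruent to $2\bmod4$ sum to at most $3s'$. It remains to note that $\df(V_4)\geq0$, and that $2\df(V_2)\geq3s'$ by \eqref{axis}.
\end{proof}

Next, we show that many uncovered elements lie outside $U_2$ and $U_4$.

\begin{lemma}\label{partial}
Suppose that $\beta\geq2$, and that $\PP$ contains a $t$-cycle, where $t=3^{\beta-1}$.
\begin{enumerate}
\item We have $\abs{U\sm U_2}\geq(t+1)/2$.
\item If $4\nmid n$, or if $\PP$ contains a $(2t/3)$-cycle, then $\abs{U\sm U_4}\geq(5t+9)/6$.
\end{enumerate}
\end{lemma}

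\begin{proof}
By Lemma \ref{count} we have $\abs U\geq(3t+1)/2$. This proves (1) when $n$ is odd, and (2) when $4\nmid n$. For the other cases, let $C$ be the $t$-cycle of $\PP$, and observe that the odd part of every element of $\AAA$ divides $t$.

(1) Let $n$ be even. The translate $C+n/2$ is disjoint from $C$. It is also disjoint from the members of $\PP$ of even size, since these are invariant under translation by $n/2$. The remaining members have at most $1+3+\dotsb+t/3=(t-1)/2$ elements altogether. So at least $(t+1)/2$ elements of $C+n/2$ are uncovered. Each of them forms a $2$-cycle with an element of $C$, and hence lies outside $U_2$.

(2) Let $4\mid n$, and let $C''$ be the $(2t/3)$-cycle of $\PP$. Call a member of $\PP$ \emph{thin} if its size is not divisible by $4$, and let $B$ be the union of all $4$-cycles that meet a thin member. The other members are unions of $4$-cycles, so they do not meet $B$. Moreover $B\cap U_4=\varnothing$. Therefore
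\[\abs{U\sm U_4}\geq\abs B-\tau,\]
where $\tau$ is the total size of the thin members. Their sizes are distinct divisors of $2t$, so $\tau\leq(9t-3)/2$. The set $B$ contains the $4t$-cycle $C+H_4$.

If $\PP$ contains no $2t$-cycle, then $\tau\leq(5t-3)/2$, and $\abs B-\tau\geq(3t+3)/2$, which is enough.

Suppose then that $\PP$ contains a $2t$-cycle $C'$. The $4t$-cycles $C+H_4$ and $C'+H_4$ are either disjoint or equal. If they are disjoint, then $\abs B\geq8t$. If they are equal, then every $4$-cycle in $C+H_4$ has one element in $C$ and two in $C'$. On the other hand, $C''$ has two elements in every $4$-cycle that it meets. So the $(4t/3)$-cycle $C''+H_4$ is disjoint from $C+H_4$. In both cases $\abs B\geq16t/3$, and
\[\abs B-\tau\geq\frac{16t}{3}-\frac{9t-3}{2}=\frac{5t+9}{6}.\qedhere\]
\end{proof}

We can now prove the improvement of Rogers' bound announced in the Introduction.

\begin{prop}\label{key}
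If $n>1$, then
\[2\abs U+\df(U)\geq2x+3y+\tfrac32.\]
If $n=1$, the left side equals $2x+3y+\frac12$.
\end{prop}

\begin{proof}
For $n=1$ we have $\abs U=x=1$, $y=\frac12$ and $\df(U)=2$. Let $n>1$. By Lemma \ref{count}, we have to show that
\begin{equation}\label{goal}
\df(U)+2w\geq y+\tfrac52.
\end{equation}
If $\beta=0$, then $U=\ZZ_n$ and $n$ is even, so \eqref{defsplit} gives $\df(U)\geq3$, as required.

Let $\beta\geq1$. We claim that $\df(U)\geq5$. Otherwise \eqref{defsplit} shows that $\EE(U)\subseteq\{1,2\}$ and $\abs U=\abs{\EE(U)}$. Since $\abs U\geq x+1$, this forces $x=1$ and $2\in\EE(U)$. But $x=1$ happens only in type A with $n$ odd, a contradiction. The claim proves \eqref{goal} for $\beta=1$.

From now on $\beta\geq2$ and $t=3^{\beta-1}$, so that the right side of \eqref{goal} is $(3t+5)/2$. Note that $t\in\AAA$. If $\PP$ contains no $t$-cycle, then $w\geq t$, and \eqref{goal} follows from the claim. So we may assume that Lemma \ref{partial} applies.

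\smallskip
\emph{Case 1: $s\geq t$.} The divisors of $t$ contribute $(3t+1)/2$ to \eqref{defsplit}. We gain at least $3$ more if $s>t$, if $4\in\EE(U)$, or if the first term of \eqref{defsplit} is nonzero, and then \eqref{goal} holds. If none of these happens, then
\[\abs U=\sum_{e\in\EE(U)}\varphi(e)=t+s'.\]
As $\abs U>3t/2$ and $s'\leq t$, we must have $s'=t$. But then $U$ is a single $2t$-cycle and $U=U_2$, contradicting Lemma \ref{partial}(1).

\smallskip
\emph{Case 2: $s\leq t/3$.} By \eqref{layer2} and Lemma \ref{partial}(1),
\[\df(U)\geq\frac{3(t+1)}{2}-\frac{t-1}{2}+3s'=t+2+3s'.\]
This gives \eqref{goal} if $s'=t/3$, and also if $w\geq2t/3$. So assume that $s'\leq t/9$ and $w<2t/3$. If $4\mid n$, then $2t/3\in\AAA$, so $\PP$ contains a $(2t/3)$-cycle. Hence Lemma \ref{partial}(2) applies whether or not $4\mid n$, and \eqref{layer4} gives
\[\df(U)\geq\frac{5t+9}{2}-\frac{t-1}{2}-\frac t3=\frac{5t}{3}+5>\frac{3t+5}{2}.\qedhere\]
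\end{proof}

\section{The remaining primes}

Let $k=p_1^{c_1}\dotsm p_r^{c_r}>1$, where $5\leq p_1<\dotsb<p_r$ are primes. Define
\[S_i=\frac{p_i^{c_i}-1}{p_i-1},\qquad\lambda_i=3\prod_{j<i}\frac{p_j}{p_j-1},\qquad\rho_i=p_i^{c_i}-\lambda_iS_i,\]
and let $\rho=\rho_1\dotsm\rho_r$.

\begin{lemma}\label{factors}
We have $\rho_1\geq2$, and $\rho_i\geq13/4$ for $i\geq2$. Furthermore:
\begin{enumerate}
\item If $5\mid k$, then $\rho_1=S_1+1$. If in addition $k\neq5$, then $\rho\geq13/2$.
\item If $5\mid k$ and $k\neq5,35$, then $\rho^2\geq\frac{49}{25}k$.
\item If $5\nmid k$ and $k\neq7$, then $\rho^2\geq\frac{64}{11}k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\theta_i=\rho_i^2/p_i^{c_i}$, so that $\rho^2/k=\theta_1\dotsm\theta_r$.

Let $i\geq2$. If $p_i=7$, then $\lambda_i=15/4$ and $\rho_i=(3\cdot7^{c_i}+5)/8$. Thus $\rho_i=13/4$ and $\theta_i>1$ for $c_i=1$, while $\theta_i>3$ for $c_i\geq2$. For primes $p\geq11$ we have
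\[\prod_{\substack{q<p\\ q\text{ prime}}}\frac{q}{q-1}\leq\frac7{16}(p-1).\]
Indeed, equality holds for $p=11$, and passing to the next prime multiplies the left side by $p/(p-1)$ and the right side by more. So if $p_i\geq11$, then $\rho_i>\frac9{16}p_i^{c_i}$ and $\theta_i>3$. To summarize, for $i\geq2$ we always have $\rho_i\geq13/4$ and $\theta_i>1$, and $\theta_i>3$ unless $p_i^{c_i}=7$.

If $p_1=5$, then $\rho_1=(5^{c_1}+3)/4=S_1+1$. For $c_1=1$ this gives $\rho_1=2$ and $\theta_1=4/5$, and for $c_1\geq2$ it gives $\rho_1\geq7$ and $\theta_1\geq49/25$. Parts (1) and (2) follow, since $\frac45\cdot3>\frac{49}{25}$.

If $p_1\geq7$, then $\rho_1=p_1-3$ for $c_1=1$, and $\rho_1>p_1^{c_1}/2$ for $c_1\geq2$. Hence $\theta_1=16/7$ if $p_1^{c_1}=7$, and $\theta_1\geq64/11$ otherwise. Part (3) follows, since $\frac{16}7\cdot3>\frac{64}{11}$.
\end{proof}

\begin{prop}\label{growth}
Let $n=n_0k$ with $n_0=2^a3^b$, and let $\PP$ be a packing of $\ZZ_n$ with uncovered set $U$. Let $U_0\subseteq\ZZ_{n_0}$ be the uncovered set of the members of $\PP$ whose moduli divide $n_0$. Then
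\[\abs U\geq\rho_2\dotsm\rho_r\big(\rho_1\abs{U_0}+S_1\df(U_0)\big).\]
\end{prop}

\begin{proof}
Let $n_i=n_0p_1^{c_1}\dotsm p_i^{c_i}$, and let $u_i$ be the number of elements of $\ZZ_{n_i}$ left uncovered by the members of $\PP$ whose moduli divide $n_i$. By Lemma \ref{step},
\[u_1\geq p_1^{c_1}\abs{U_0}-S_1M(U_0)=\rho_1\abs{U_0}+S_1\df(U_0).\]
For $i\geq2$ we have $n_{i-1}/\varphi(n_{i-1})\leq\lambda_i$, so Lemmata \ref{rogers} and \ref{step} give $u_i\geq\rho_iu_{i-1}$. All $\rho_i$ are positive, and $u_r=\abs U$.
\end{proof}

\section{Proof of Theorem \ref{mainthm}}

Consider an $m$-system with largest modulus $n\neq5$. We will find a pair that is admissible for $m$ and show that $n\leq g(m)$. By Corollary \ref{translate}, the system gives a packing $\PP$ of $\ZZ_n$ that contains a $1$-cycle and has $\abs U=m-1$. Write $n=n_0k$, with $n_0=2^a3^b$ and $k$ prime to $6$. Let $\alpha,\beta,x,y,w$ and $U_0$ refer to the packing of $\ZZ_{n_0}$ formed by the members whose moduli divide $n_0$.

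Suppose first that $k=1$. The packing is nonempty, so $\beta\geq1$, and Lemma \ref{count} gives $m=\mu(\alpha,\beta)+w$. Since $\PP$ contains a $1$-cycle, $w$ is a sum of integers greater than $1$, and so $w\neq1$. Hence $(\alpha,\beta)$ is admissible, and $n\leq2^\alpha3^\beta\leq g(m)$. The first inequality is strict in type B.

Now let $k>1$, and put $T=m-\frac52=\abs U-\frac32$. We use two criteria for $n\leq g(m)$.
\begin{itemize}
\item[(I)] There are $i\geq0$ and $j\geq1$ with $T\geq2^ix+3^jy$ and $2^i3^j\geq k$. Indeed, $(\alpha+i,\beta+j)$ is then admissible by \eqref{xy}, and $g(m)\geq2^i3^j\cdot2xy\geq kn_0$.
\item[(II)] We have $n\geq11$, $T>0$ and $T^2\geq\frac{121}{24}n$. Indeed, then $m\geq8$ and Lemma \ref{quadratic} applies.
\end{itemize}

\smallskip
\emph{The case $k=5$.} Here $n_0>1$, since $n\neq5$. Propositions \ref{growth} and \ref{key} give
\[\abs U\geq2\abs{U_0}+\df(U_0)\geq2x+3y+\tfrac32,\]
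so (I) holds with $i=j=1$.

\smallskip
\emph{The case $k=7$.} If $n_0=1$, then $m=n=7$ and $g(7)=18$. Otherwise, by the same two propositions and Lemma \ref{count},
\[\abs U\geq4\abs{U_0}+\df(U_0)\geq(2x+2y-1)+(2x+3y+\tfrac32)\geq4x+3y+\tfrac32,\]
so (I) holds with $i=2$, $j=1$.

\smallskip
\emph{The case $5\mid k$, $k\neq5$.} By Lemma \ref{factors}(1) we have $S_1\geq\rho_1/2$ and $\rho/4>3/2$. Propositions \ref{growth} and \ref{key} give
\[\abs U\geq\frac\rho2\big(2\abs{U_0}+\df(U_0)\big)\geq\frac\rho2\left(2x+3y+\frac12\right),\]
and therefore $T\geq\frac\rho2(2x+3y)$. As $\rho\geq13/2$, we have $T\geq4x+9y$, so for $k=35$ criterion (I) holds with $i=j=2$. For $k\neq35$ we use $(2x+3y)^2\geq24xy\geq12n_0$ and Lemma \ref{factors}(2), to obtain
\[T^2\geq3\rho^2n_0\geq\frac{147}{25}\,n>\frac{121}{24}\,n.\]
Thus (II) holds.

\smallskip
\emph{The case $5\nmid k$, $k\neq7$.} Since $\df(U_0)\geq2$, Proposition \ref{growth} gives $\abs U\geq\rho\abs{U_0}+2$, so $T\geq\rho\abs{U_0}$. By Lemmata \ref{count} and \ref{factors}(3),
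\[T^2\geq\rho^2n_0\geq\frac{64}{11}\,n>\frac{121}{24}\,n,\]
and (II) holds again.

\smallskip
We have shown that $n\leq g(m)$ whenever $n\neq5$. A system with $n=5$ is trivial, as all its moduli divide $5$, and it has $m=5$. No pair is admissible for $m=2$, so there is no $2$-system. Since $g(5)=3$ and always $n\geq m$, every $5$-system has $n=5$. For all other $m\geq3$, Proposition \ref{lower} now gives $N(m)=g(m)$. Finally, if $n=g(m)$, then $k=1$ and the packing is of type A, so all moduli have the form $2^i3^j$ with $j\geq1$. This completes the proof.\qed

\section{Proof of Theorem \ref{mainthm2}}

The inequality is clear, and strict, for $m=5$. For $m\neq5$, let $N(m)=2xy$ with $x=2^a$, $y=3^b/2$ and $(a,b)$ admissible. By \eqref{xy} and \eqref{amgm},
\[2N(m)=4xy\leq(x+y)^2-\tfrac14\leq\left(m-\tfrac12\right)^2-\tfrac14=m(m-1).\]
Equality requires $m=\mu(a,b)$ and $\abs{2^{a+1}-3^b}=1$. By the classical theorem of Levi ben Gerson, the only pairs of consecutive integers consisting of a power of $2$ and a power of $3$, both greater than $1$, are $\{2,3\}$, $\{3,4\}$ and $\{8,9\}$. They give $m=3,4,9$, and in these cases equality does hold.

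Since $\log3/\log2$ is irrational, the ratio $x/y=2^{a+1}/3^b$ can be made to approach any positive number, from either side, as $a,b\to\infty$. Letting $x/y\to1$ and $m=\mu(a,b)$, we get $N(m)\geq2xy=(\frac12+o(1))m^2$. This determines the upper limit.

The lower limit is at least $24/121$ by Lemma \ref{quadratic}. For the opposite inequality, let $x/y\to2/9$ from above, and take $m=\lfloor11y/9\rfloor$. An admissible pair, described by $x'$ and $y'$, satisfies $x'+y'<11y/9$. This leaves three possibilities:
\begin{itemize}
\item $y'=y$ and $x'<2y/9<x$, so that $x'\leq x/2$;
\item $y'=y/3$ and $x'<8y/9<4x$, so that $x'\leq2x$;
\item $y'\leq y/9$ and $x'<11y/9<8x$, so that $x'\leq4x$.
\end{itemize}
In each case $2x'y'\leq\frac43xy$. Hence
\[N(m)\leq\frac43xy=\left(\frac8{27}+o(1)\right)y^2=\left(\frac{24}{121}+o(1)\right)m^2,\]
which completes the proof.\qed

\begin{proof}[Proof of Corollary \ref{density}]
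Suppose that $u$ residues $\bmod\ n$ are uncovered. We have to show that $u(u+1)\geq2n$. This is clear for the empty family, where $u=n$. Otherwise $n\geq3$, and we adjoin the uncovered residues as classes of modulus $n$. By Proposition \ref{maximal}, the result is an $m$-system with largest modulus $n$, where $m=u$ or $m=u+1$. Theorem \ref{mainthm2} gives $2n\leq m(m-1)\leq u(u+1)$.
\end{proof}

\end{document}
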